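\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ph}{\widehat{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Symmetric extremizers for optimal UQ]{Symmetric extremizers for optimal uncertainty quantification with legacy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least upper bound on the failure probability of a Lipschitz function of $K$ independent inputs, given a bound on its mean and some of its values. Sullivan et al.\ reduced this problem to one with $2^K$ unknown function values. We show that the reduced scenarios can be taken symmetric in all inputs that look alike to the data. This gives exact reductions of polynomial size in several standard settings. It also gives the optimal McDiarmid inequality with equal constants, in every dimension and for every deviation, as a maximum of at most $K$ binomial probabilities. For arbitrary constants and any fixed number of observations, we show that a number of linear statistics independent of $K$ suffices up to any prescribed tolerance, and deduce a polynomial-time algorithm that returns certified bounds. Unless $\mathrm{P}=\mathrm{NP}$, neither the tolerance nor the bound on the number of observations can be removed from this last result.
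\end{abstract}

\maketitle

\section{Introduction and Outline}

\subsection{Introduction}

To certify a system is to bound the probability that its response $G(X)$ is at or below a threshold $\theta$. Suppose that we know only that the $K$ inputs are independent, that $\E[G(X)]\ge m$, that $G$ obeys given Lipschitz bounds, and that $G$ takes given values on a set $\Obs$ of legacy observations. The best bound $\Ph$ that this information justifies is the value of an infinite-dimensional optimization problem. Working in the Optimal Uncertainty Quantification (UQ) framework of Owhadi et al.\ \cite{OUQ}, Sullivan et al.\ \cite[Theorem 4.2]{Legacy} proved that it suffices to consider two-point marginals and the values of the response on the resulting discrete cube. For real inputs this leaves $3K+2^K$ unknowns, and they identify the exponential term as the main computational cost.

The problem is non-trivial even without data, where $\Ph$ is the optimal form of McDiarmid's inequality \cite{McD}. This was computed in \cite{OUQ} for $K\le3$, and for general $K$ in the far tail. Martingale methods \cite{Bentkus,Pinelis} apply in every dimension, but do not give the exact value. Dzindzalieta \cite{Dz} obtained exact bounds for certain fixed measures, such as the uniform measure on the cube, whereas here the measure is itself unknown. Recent work on optimal inequalities for independent variables, numerical \cite{MTB} or exact \cite{Ling}, concerns prescribed functions such as sums. We know of no earlier solution for all deviations with $K\ge4$, and of no algorithm for the problem with data whose cost is polynomial in $K$.

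This paper strengthens the reduction theorem of \cite{Legacy} in three ways.
\begin{enumerate}
\item Inputs with the same \emph{profile} can be given the same law, and the response can be taken to depend only on counts of such inputs (Theorem \ref{thm:sym}). In several settings this replaces $2^K$ by a polynomial in $K$, with no loss.
\item For equal constants, the optimal McDiarmid inequality has a closed form for all $K$. So does the legacy data problem for categorical inputs with unobserved levels (Theorem \ref{thm:mcd}).
\item For arbitrary input spaces and constants, and $N$ observations, the response can be taken to depend on $J(N,\eta)$ weighted sums, up to a tolerance $\eta$ (Theorem \ref{thm:blocks}). This yields a polynomial-time approximation scheme (Theorem \ref{thm:alg}).
\end{enumerate}
One would like the third result with no tolerance and no restriction on $N$. Theorem \ref{thm:hard} shows that removing either makes the computation NP-hard.

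\begin{eg}
Let $K=4$. Suppose that each input can change $G$ by at most $1$, that $\E[G(X)]\ge1$, and that there are no data. McDiarmid's inequality gives $\P[G(X)\le0]\le e^{-1/2}\approx0.607$, and the reduction of \cite{Legacy} has $28$ unknowns. By Theorem \ref{thm:mcd}, the optimal bound is the largest of three numbers, approximately $0.316$, $0.340$ and $0.290$. Exactly,
\[
\Ph=4q^3-3q^4,\qquad\text{where } q\in(0,1) \text{ solves } q^4-4q+2=0 .
\]
It is attained by $(X_1+\dots+X_4-1)_+$ with independent Bernoulli$(1-q)$ inputs.
\end{eg}

Several ingredients have precedents. Varying two Bernoulli parameters at a time goes back to Hoeffding \cite{Hoeffding}, and copying one section of a function onto another is in the spirit of Zykov's symmetrization in extremal graph theory. The closest relative of Theorem \ref{thm:mcd} known to us is Harper's work on vertex isoperimetry in Hamming graphs with large alphabets \cite{Harper}, where compression and a variational argument also lead to Hamming balls. The moment-matching step of our algorithm follows an idea of Daskalakis and Papadimitriou \cite{DP}.

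\subsection{Outline}

Section \ref{sec:not} fixes notation and recalls the two-point reduction. Section \ref{sec:sym} proves the symmetric reduction, and Section \ref{sec:mcd} derives the closed forms. Section \ref{sec:app} treats arbitrary constants and data. Section \ref{sec:hard} proves the hardness results, and Section \ref{sec:rem} states what remains open.

\section{Review and Notation}\label{sec:not}

\subsection{Problem Formulation}

Let $\X=\X_1\times\dots\times\X_K$, where each $(\X_k,d_k)$ is a separable metric space. Given $L_k\ge0$, put
\[
d_L(x,x'):=\sum_kL_kd_k(x^k,x'^k),\qquad D_k:=L_k\diam\X_k,\qquad \Delta:=\Big(\sum_kD_k^2\Big)^{1/2}.
\]
Thus $\Delta$ is the \emph{a priori} bound on the McDiarmid diameter, and is the natural scale of fluctuations. A function is \emph{short} if it is $1$-Lipschitz for $d_L$. The data are a short function $G$ on a possibly empty set $\Obs\subseteq\X$. A short $g\colon\X\to\R$ that agrees with $G$ on $\Obs$ is \emph{admissible}. A \emph{scenario} is a pair $(g,\mu)$ with $g$ admissible and $\mu$ a product of Borel probability measures for which $g$ is integrable. Let $\mathcal A$ be the set of scenarios with $\E_\mu[g]\ge m$, and let
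\[
\Ph(m,\theta):=\sup_{(g,\mu)\in\mathcal A}\mu[g\le\theta].
\]
A supremum of probabilities over the empty set is $0$.

\subsection{Extension and Clipping}

We use McShane's theorem \cite{McShane}: a real-valued $1$-Lipschitz function on a subset of a (pseudo)metric space has a $1$-Lipschitz extension to the whole space. Write $\rho(x):=(d_L(x,z))_{z\in\Obs}$, and define
\[
\kappa(u,r):=\min\Big\{\max\Big\{u,\ \sup_{z\in\Obs}(G(z)-r_z)\Big\},\ \inf_{z\in\Obs}(G(z)+r_z)\Big\}.
\]
At $r=\rho(x)$, the supremum and infimum are denoted $Y^-(x)$ and $Y^+(x)$. Without data they are $-\infty$ and $+\infty$. For finite $\Obs$, the map $\kappa$ is $1$-Lipschitz for the maximum norm.

\begin{lem}[Clipping]\label{lem:clip}
Every admissible $g$ satisfies $Y^-\le g\le Y^+$, so that $g=\kappa(g,\rho)$. If $y$ is short on a subset of $\X$, then $\kappa(y,\rho)$ is the restriction of an admissible function.
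\end{lem}

\begin{proof}
The first claim is immediate. For the second, extend $y$ to $\X$. If there are data, then $Y^\pm$ are short and equal $G$ on $\Obs$, so the same is true of $\min\{\max\{y,Y^-\},Y^+\}$.
\end{proof}

\subsection{Two-Point Scenarios}

The next lemma is the reduction of \cite{OUQ,Legacy}. The proof below does not need their Radon hypothesis.

\begin{lem}[Two-point marginals]\label{lem:two}
Let $f\colon\R\to\R$ be bounded and Borel, and let $(g,\mu)$ be a scenario. There is a product measure $\mu'$, whose marginals each have at most two support points, with $\E_{\mu'}[g]=\E_\mu[g]$ and $\E_{\mu'}[f(g)]\ge\E_\mu[f(g)]$.
\end{lem}

\begin{proof}
Fix $k$ and integrate $(g,f(g))$ over the other coordinates. This gives a $\mu_k$-integrable map into $\R^2$, whose mean is a convex combination of finitely many of its values. Among the convex combinations of these values with the same first component, maximize the second. This linear programme has two equality constraints, and so has a solution with at most two non-zero weights. Replace $\mu_k$ by this solution, and repeat for each $k$.
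\end{proof}

Given $x_0,x_1\in\X$ and $\eps\in\{0,1\}^K$, let $x_\eps:=(x^k_{\eps_k})_k$. A two-point scenario is described by $x_0$, $x_1$, the values $y(\eps):=g(x_\eps)$ and the probabilities $p_k:=\P[\eps_k=1]$. Put $q_k:=1-p_k$, and call $k$ \emph{active} if $0<p_k<1$. The \emph{profile} of $k$ is the pair $(w_k,a_k)$, where
\[
w_k:=L_kd_k(x_0^k,x_1^k),\qquad a_k:=\big(L_kd_k(x_1^k,z^k)-L_kd_k(x_0^k,z^k)\big)_{z\in\Obs}.
\]
Then
\begin{equation}\label{eq:rho}
\rho(x_\eps)=\rho(x_0)+\sum_ka_k\eps_k,\qquad \|a_k\|_\infty\le w_k\le D_k .
\end{equation}
Shortness on the cube means that $y$ is \emph{$w$-short}: changing $\eps_k$ changes $y$ by at most $w_k$. A coordinate with $w_k=0$ has no effect and may be taken inactive.

\section{Symmetric Reduction}\label{sec:sym}

\subsection{Symmetrization on the Cube}

Fix $w\in[0,\infty)^K$ and arbitrary functions $\phi,\psi\colon\{0,1\}^K\times\R\to\R$. Put
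\[
\Phi(y,p):=\E_p[\phi(\eps,y(\eps))],\qquad\Psi(y,p):=\E_p[\psi(\eps,y(\eps))].
\]
Call $i$ and $j$ \emph{twins} if $w_i=w_j$ and $\phi,\psi$ are unchanged when $\eps_i$ and $\eps_j$ are interchanged. To \emph{flip} $k$ is to exchange the labels $0$ and $1$ of that coordinate in $y$, $p$, $\phi$ and $\psi$.

\begin{prop}[Symmetrization]\label{prop:sym}
For every $w$-short $y^0$ and $p^0\in[0,1]^K$, there are a $w$-short $y$ and $p\in[0,1]^K$ with $\Phi(y,p)\ge\Phi(y^0,p^0)$ and $\Psi(y,p)\ge\Psi(y^0,p^0)$ such that, after some coordinates are flipped, the following hold.
\begin{enumerate}
\item[(i)] If $i$ and $j$ are active twins, then $p_i=p_j$ and $y$ is symmetric in $\eps_i,\eps_j$.
\item[(ii)] If $k$ is active, $\phi$ and $\psi$ do not depend on $\eps_k$, and $\psi$ is non-decreasing in its real argument, then $y$ is non-decreasing in $\eps_k$.
\end{enumerate}
\end{prop}

\begin{proof}
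Let $\mathcal Y$ be the finite set of $w$-short functions with values in the range of $y^0$, and let $E:=\Psi-\Psi(y^0,p^0)$. From the compact set $\{E\ge0\}\subseteq\mathcal Y\times[0,1]^K$, choose $(y,p)$ by the following criteria, in order:
\begin{enumerate}
\item[(A)] $\Phi$ takes its maximum value $\Phi^*$;
\item[(B)] the number of active coordinates is least;
\item[(C)] the list of values of $y$, with $\eps$ in lexicographic order, is lexicographically greatest.
\end{enumerate}
We may assume that some coordinate is active.

\emph{Step 1: first-order conditions.} Both $\Phi$ and $E$ are affine in each $p_k$. For active $k$, the derivatives $\partial_k\Phi$ and $\partial_kE$ are non-zero and of opposite signs. Otherwise $p_k$ could be moved to $0$ or $1$ without decreasing either function, contradicting (A) or (B). It follows from (A) that $E(y,p)=0$. Flip coordinates so that $\partial_kE>0$ for all active $k$. The number $\lambda:=-\partial_k\Phi/\partial_kE$ is the same for all active $k$, since otherwise some direction would increase both $\Phi$ and $E$. Put $F:=\Phi-\Phi^*+\lambda E$. At $(y,p)$, both $F$ and its active partial derivatives vanish. By (A),
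\begin{equation}\label{eq:key}
E=0\implies F\le0\qquad\text{on }\mathcal Y\times[0,1]^K,
\end{equation}
and every point with $E=F=0$ is a maximizer.

\emph{Step 2: two active coordinates.} Let $i\ne j$ be active. Replace $(p_i,p_j)$ by $(s,t)\in[0,1]^2$ and keep everything else fixed. Then
\[
F(s,t)=H(s-p_i)(t-p_j)
\]
for some constant $H$. Near $(p_i,p_j)$ the set $\{E=0\}$ is a strictly decreasing curve, so \eqref{eq:key} gives $H\ge0$. Since $E(0,p_j)<0<E(1,p_j)$, the function $E$ vanishes somewhere on the boundary of the square. If $H=0$, that point contradicts (B). Hence $H>0$.

By \eqref{eq:key}, $E$ has no zero in either of the two rectangles where $(s-p_i)(t-p_j)>0$. Its sign in each is therefore its sign near $(p_i,p_j)$. Denoting values at the corners by subscripts, we have $E_{00}<0<E_{11}$ and
\[
F_{00}=Hp_ip_j,\quad F_{11}=Hq_iq_j,\quad F_{10}=-Hq_ip_j,\quad F_{01}=-Hp_iq_j.
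\]

\emph{Step 3: proof of (i).} Suppose also that $i,j$ are twins. Fixing $(\eps_i,\eps_j)$ divides $y$ into four sections. For $\sigma\in\{10,01\}$, let $y^\sigma$ be obtained by using section $\sigma$ in both positions $10$ and $01$. As $w_i=w_j$, we have $y^\sigma\in\mathcal Y$. For $y^\sigma$, with both parameters equal to $s$, the function $F$ takes the value
\[
F^\sigma(s)=(1-s)^2F_{00}+2s(1-s)F_\sigma+s^2F_{11},
\]
and $E$ takes the analogous value $E^\sigma(s)$. Since $E_{00}<0<E_{11}$, there is $s_\sigma\in(0,1)$ with $E^\sigma(s_\sigma)=0$. By \eqref{eq:key} and the arithmetic--geometric mean inequality,
\[
0\ge F^\sigma(s_\sigma)\ge2s_\sigma(1-s_\sigma)\big(\sqrt{F_{00}F_{11}}+F_\sigma\big).
\]
But $F_{00}F_{11}=F_{10}F_{01}$, so each of $|F_{10}|$ and $|F_{01}|$ is at least their geometric mean. They are therefore equal, which means that $p_i=p_j$.

It follows that $F^\sigma(s)=H(s-p_i)^2$, and so $s_\sigma=p_i$. Thus both $(y^{10},p)$ and $(y^{01},p)$ satisfy (A) and (B). Suppose that the two sections differ, and consider the first setting of the other coordinates at which they do. Copying the section that is larger there increases $y$ lexicographically, contradicting (C). This proves (i).

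\emph{Step 4: proof of (ii).} Let $y_0,y_1$ be the sections of $y$ in coordinate $k$, and let $y_\wedge,y_\vee$ be their pointwise minimum and maximum. Subscripts on $E$ and $F$ now denote the values obtained by using the corresponding section with probability one. Step 1 gives $F_0=F_1=0$ and $E_0<0<E_1$. Moreover
\[
F_\wedge+F_\vee=F_0+F_1=0,\qquad E_\wedge\le E_0,\qquad E_\vee\ge E_1 .
\]
The functions with sections $(y_\wedge,y_1)$ and $(y_0,y_\vee)$ belong to $\mathcal Y$, and for each of them some $p_k\in(0,1)$ makes $E=0$. By \eqref{eq:key}, $F_\wedge\le0$ and $F_\vee\le0$, so both vanish. Hence the second function also satisfies (A) and (B). It is pointwise at least $y$, so (C) forces $y_\vee=y_1$.
\end{proof}

\subsection{Reduction Theorem}

Call a two-point scenario \emph{symmetric} if any two active coordinates with the same profile have the same probability $p_k$, and can be interchanged without changing $y$. Suppose that the profiles divide the active coordinates into blocks of sizes $K_1,\dots,K_J$. Then a symmetric scenario has $J$ unknown probabilities. On the support of $\mu$ its response depends only on the $J$ block counts, and so has $\prod_j(K_j+1)$ unknown values.

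\begin{thm}[Symmetric reduction]\label{thm:sym}
Let $\mathcal A_{\mathrm{sym}}$ be the set of symmetric scenarios in $\mathcal A$. For every bounded Borel $f$,
\[
\sup_{(g,\mu)\in\mathcal A}\E_\mu[f(g)]=\sup_{(g,\mu)\in\mathcal A_{\mathrm{sym}}}\E_\mu[f(g)].
\]
In particular, the supremum and infimum of $\mu[g\le\theta]$ over $\mathcal A$ equal those over $\mathcal A_{\mathrm{sym}}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:two}, start from a two-point scenario. Apply Proposition \ref{prop:sym} with $\psi(\eps,u):=\kappa(u,\rho(x_\eps))$ and $\phi:=f\circ\psi$. Flipping $k$ amounts to exchanging $x_0^k$ and $x_1^k$. By \eqref{eq:rho}, coordinates that have the same profile after the flips are twins. Thus $\kappa(y(\eps),\rho(x_\eps))$ has the required symmetry, and Lemma \ref{lem:clip} extends it to an admissible function. Neither the mean nor the objective has decreased.
\end{proof}

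\begin{cor}[Polynomial size]\label{cor:poly}
Let $N=|\Obs|$. The number of unknown response values can be reduced from $2^K$ to at most $(1+K/J)^J$, where:
\begin{enumerate}
\item[(a)] $J=R$, if $N=0$, the $\X_k$ are compact and the $D_k$ take $R$ distinct values;
\item[(b)] $J=3^NR$, if each $d_k$ is the discrete metric and the $L_k$ take $R$ distinct values;
\item[(c)] $J=n^{N+2}R$, if each $(\X_k,L_kd_k)$ is one of $R$ given spaces with at most $n$ points.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), move $x_0^k,x_1^k$ to a diametral pair before symmetrizing. This keeps $y$ short and makes $w_k=D_k$. In case (b), an active coordinate has $w_k=L_k$ and $a_k\in\{0,\pm L_k\}^N$. In case (c), the profile is determined by the space and $N+2$ of its points. So there are at most $J$ profiles, and $\prod_j(K_j+1)\le(1+K/J)^J$.
\end{proof}

\section{Optimal McDiarmid Inequalities}\label{sec:mcd}

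Let $S_{n,p}$ denote a binomial variable with $n$ trials and success probability $p$. For $0<t\le c\le\infty$, define
\[
U_K(t,c):=\max\left\{\P[S_{K,p}\le r]\ \middle|\ \begin{matrix}r\in\{0,\dots,K-1\},\ p\in[0,1],\\ \E\min\{(S_{K,p}-r)_+,c\}\ge t\end{matrix}\right\}.
\]
For each feasible $r$, the best $p$ is the unique one that makes the constraint an equality.

\begin{thm}[Closed form]\label{thm:mcd}
Let $0<D<\infty$ and $M:=\sup_\X Y^+$. Suppose that $D_k\le D$ for all $k$ and that $\theta<m\le M$. Then
\begin{equation}\label{eq:mcd}
\Ph(m,\theta)\le U_K\Big(\frac{m-\theta}{D},\frac{M-\theta}{D}\Big).
\end{equation}
Equality holds in each of the following cases.
\begin{enumerate}
\item[(a)] There are no data, and each $\X_k$ has two points at $L_kd_k$-distance $D$.
\item[(b)] Each $d_k$ is discrete, each $L_k=D$, each $\X_k$ has two points that do not occur in the data, and $\theta\ge\sup_\Obs G-KD$. Here $M=\inf_\Obs G+KD$.
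\end{enumerate}
\end{thm}

\begin{proof}
Write $t$ and $c$ for the two arguments of $U_K$. Take a two-point scenario in $\mathcal A$ with positive failure probability. Apply Proposition \ref{prop:sym} with all $w_k=D$, $\phi=\one[u\le\theta]$ and $\psi=\min\{u,M\}$. All coordinates are twins, whichever of them are flipped. So the new response is $h(S_{n,p})$, where $n\le K$ is the number of active coordinates, $0<p<1$, and $0\le h(s+1)-h(s)\le D$.

The failure probability is still positive, so there is a greatest $r$ with $h(r)\le\theta$. Since $m>\theta$, we have $r<n$. With $\ell(s):=\min\{(s-r)_+,c\}$, we have $\min\{h,M\}\le\theta+D\ell$. Hence $\E[\ell(S_{n,p})]\ge t$, and the original failure probability is at most $\P[S_{n,p}\le r]$.

It remains to replace $n$ by $K$. Choose $p'\in(0,1)$ with $\P[S_{K,p'}\le r]=\P[S_{n,p}\le r]$, and let $\pi_s$ and $\pi'_s$ be the mass functions of $S_{n,p}$ and $S_{K,p'}$. The ratio $\pi_s/\pi'_s$ is log-concave for $s\le n$, because $(n-s)/(K-s)$ is non-increasing, and it vanishes for $s>n$. So $\{s\mid\pi_s\ge\pi'_s\}$ is an interval of integers. By the choice of $p'$, this interval contains some $s\le r$. Thus, on $\{s>r\}$, the difference $\pi_s-\pi'_s$ sums to zero and can change sign only from non-negative to negative. Since $\ell$ is non-decreasing and vanishes for $s\le r$, it follows that $\E[\ell(S_{K,p'})]\ge\E[\ell(S_{n,p})]\ge t$. This proves \eqref{eq:mcd}.

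For equality, build the cube from the two distinguished points of each $\X_k$. Take $y(\eps)=\theta+D\ell(\sum_k\eps_k)$ and all $p_k=p$, where $(r,p)$ is optimal for $U_K$. This function is short. In case (b), every point of the cube is at distance $KD$ from every observation, so $Y^-\le\theta\le y\le M=Y^+$ there. Lemma \ref{lem:clip} now gives an admissible extension.
\end{proof}

Case (a) is the optimal McDiarmid inequality for equal constants. If $g$ has differences bounded by $D$ and $0<t<K$, then
\[
\P\big[g(X)\le\E[g(X)]-tD\big]\le\max_{0\le r<K-t}\P[S_{K,p_r}\le r],\qquad\E(S_{K,p_r}-r)_+=t,
\]
and this bound is attained. In case (b), only the smallest and largest observed values matter. If the condition on $\theta$ fails, then failure is impossible. For general data, the right-hand side of \eqref{eq:mcd} is at most both $e^{-2t^2/K}$ and the Markov bound $(M-m)/(M-\theta)$ used in \cite[\S7]{Legacy}.

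\section{Arbitrary Constants and Data}\label{sec:app}

\subsection{Dimension-Free Reduction}

For real inputs with data, all profiles may be different. We now group profiles that are only similar. A \emph{$J$-block scenario} is a two-point scenario with
\[
y(\eps)=\kappa\big(h(\Lambda_1,\dots,\Lambda_J),\rho(x_\eps)\big),\qquad\Lambda_j:=\sum_{k\in B_j}w_k(\eps_k-p_k),
\]
where the sets $B_j$ are disjoint, possibly empty, and $h\colon\R^J\to\R$ is $1$-Lipschitz for the $\ell^1$ norm. By Lemma \ref{lem:clip}, every such choice defines a scenario. Let $\Ph_J$ be the analogue of $\Ph$ for $J$-block scenarios.

\begin{thm}[Dimension-free reduction]\label{thm:blocks}
For every $N\ge0$ and $\eta\in(0,1)$ there is $J=J(N,\eta)$ with the following property. For all $K$, all input spaces and constants with $0<\Delta<\infty$, and all sets of $N$ observations,
\[
\Ph_J(m,\theta)\le\Ph(m,\theta)\le\Ph_J(m-\eta\Delta,\theta+\eta\Delta)+\eta .
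\]
\end{thm}

Let $W$ denote the $L^1$ Wasserstein distance for the maximum norm. We need a standard form of the central limit theorem.

\begin{lem}[Moment matching]\label{lem:clt}
Let $V,V'$ be finite sums of independent vectors in $\R^d$, each summand lying within $\omega$ of its mean. Suppose that all components of $V$ and $V'$ have variance at most $1$, and that their means and covariances differ entrywise by at most $\zeta\le1$. Then $W(V,V')\le C_d(\omega^{1/3}+\zeta^{1/2})$.
\end{lem}

\begin{proof}
Mollifying a $1$-Lipschitz test function at scale $\tau$ changes it by $O(\tau)$ and gives third derivatives $O(\tau^{-2})$. Replace the summands one at a time by Gaussians with the same first two moments. By Taylor's theorem this costs $O(\tau^{-2}\omega)$, since the centred third absolute moments sum to $O(\omega)$. Take $\tau=\omega^{1/3}$. Finally, the two centred Gaussian sums can be given the same law by adding to each an independent Gaussian with covariance $O(\zeta)$.
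\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
The first inequality is clear. For the second, rescale so that $\Delta=1$ and fix a two-point scenario. Freezing coordinates if necessary, assume that all $w_k>0$ and all $0<p_k<1$.

Let $f$ equal $1$ on $(-\infty,\theta]$, equal $0$ on $[\theta+\eta,\infty)$, and be linear in between. To a random vector $Z$ in $\R\times\R^N$, called an \emph{output}, assign the scores $\E[\kappa(Z)]$ and $\E[f(\kappa(Z))]$. Moving $Z$ by $\zeta$ in $W$ changes these by at most $\zeta$ and $\zeta/\eta$ respectively. Starting from $(y,\rho)$, we shall reach the output of a $J$-block scenario while losing at most $\eta$ in each score. This suffices.

Put $\delta:=\eta^2/(4\sqrt{N+1})$ and $\gamma:=\eta/4$, and let $\beta,\omega>0$ be small. Constants in $O(\cdot)$ depend only on $N$ and $\eta$. We write $o(1)$ for quantities that tend to zero when first $\omega\to0$ and then $\beta\to0$, uniformly in $K$, the data and the scenario.

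\emph{Step 0: symmetrizing with controlled means.} Consider an output $(\tilde y(\eps),\tilde\rho(\eps))$ on some cube, with $\tilde y$ short for some weights. Suppose that the coordinates are divided into classes, on each of which the weight is constant, and that $\tilde\rho$ depends only on the class counts. Let $\ell_1,\dots,\ell_n$, with $n=O(1)$, be centred functions of the class counts, and let $s_i>0$ satisfy $\Var\ell_i\le s_i^2$. Apply Proposition \ref{prop:sym} with
\[
\psi=\kappa(u,\tilde\rho(\eps)),\qquad\phi=f(\psi)-\frac\gamma n\sum_i\frac{\ell_i(\eps)^2}{s_i^2}.
\]
The first score does not decrease, and the second decreases by at most $\gamma$. As $0\le f\le1$, the new expected penalty is at most $1+\gamma$. So the new mean of $\ell_i$ is $O(s_i)$. In the original labels, the active coordinates of each class form at most two blocks, the flipped and the unflipped, and the new response is symmetric within each block.

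\emph{Step 1: rounding.} Let $\mathcal B:=\{k\mid w_k>\omega\}$, so that $|\mathcal B|\le\omega^{-2}$. Partition $[-1,1]^N$ into $O(1)$ boxes of side at most $\delta$. Group the coordinates outside $\mathcal B$ into non-empty sets $I_\alpha$ according to the box that contains $a_k/w_k$. Put
\[
\sigma_\alpha^2:=\sum_{k\in I_\alpha}w_k^2p_kq_k,\qquad b_\alpha:=\sigma_\alpha^{-2}\sum_{k\in I_\alpha}w_kp_kq_k\,a_k .
\]
Then $b_\alpha$ is an average of points of the box, so $\|b_\alpha\|_\infty\le1$ and $\|a_k-w_kb_\alpha\|_\infty\le\delta w_k$ for $k\in I_\alpha$.

For $k\notin\mathcal B$, round $w_k$ down to $\tilde w_k$ of the form $\omega(1+\beta)^{-s}$ with $s\in\{0,1,\dots\}$, and round $p_k$ down to a multiple $\tilde p_k$ of $\beta$. Define
\[
T_\alpha:=\sum_{k\in I_\alpha}\tilde w_k(\eps_k-p_k),\qquad\rho_0(\eps_{\mathcal B}):=\E[\rho\mid\eps_{\mathcal B}],\qquad\tilde\rho:=\rho_0+\sum_\alpha b_\alpha T_\alpha,
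\]
and $\tilde y:=\E y+(y-\E y)/(1+\beta)$. The function $\tilde y$ is short for the weights $w_k$ on $\mathcal B$ and $\tilde w_k$ elsewhere. The Efron--Stein inequality gives $\Var y\le1/4$. Each component of $\rho-\tilde\rho$ is centred, with variance at most $(\delta+\beta)^2/4$. Hence the output $(\tilde y,\tilde\rho)$ is within $\sqrt N\delta/2+o(1)$ of $(y,\rho)$.

\emph{Step 2: first symmetrization.} Let each element of $\mathcal B$ be its own class, and classify the other coordinates by $(\alpha,\tilde w_k,\tilde p_k)$. Apply Step 0 to the functions $T_\alpha$, with $s_i=\sigma_\alpha$, and
\[
T'_\alpha:=\sum_{k\in I_\alpha}\tilde w_k^2(1-2\tilde p_k)(\eps_k-p_k),
\]
with $s_i=\omega$. If $p_k$ changes by $e$, then $p_kq_k$ changes by
\[
(1-2p_k)e-e^2\le(1-2\tilde p_k)e+\beta^2 .
\]
Multiply by $\tilde w_k^2$ and sum over $I_\alpha$. The new mean of $T'_\alpha$ is $O(\omega)$, so the new variance of $T_\alpha$ is at most $\sigma_\alpha^2+o(1)$. The output now has the form
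\begin{equation}\label{eq:model}
\Big(h\big(\eps_{\mathcal B},(\Lambda_j)_j\big),\ \rho_0(\eps_{\mathcal B})+\sum_\alpha b_\alpha\Big(\xi_\alpha+\sum_{j\in\alpha}\Lambda_j\Big)\Big).
\end{equation}
Here $j\in\alpha$ ranges over the active blocks in $I_\alpha$, and $\Lambda_j$ is the centred count of block $j$ times its weight $\tilde w_j$. These variables and $\eps_{\mathcal B}$ are independent, and
\begin{equation}\label{eq:bounds}
|\xi_\alpha|\le O(\sigma_\alpha)+o(1),\qquad\sum_{j\in\alpha}\Var\Lambda_j\le\sigma_\alpha^2+o(1).
\end{equation}
By McShane's theorem, we may take $h$ to be defined for all real $\Lambda_j$, $1$-Lipschitz in each $\Lambda_j$, and $w_k$-Lipschitz in $\eps_k$ for $k\in\mathcal B$.

\emph{Step 3: second symmetrization.} The number of blocks may still grow with $K$, because many different weights may occur. Let $\tau$ be the least $\tilde w_j$. Replace each $\Lambda_j$ by $\tau$ times the centred count of $\lfloor4\Var\Lambda_j/\tau^2\rfloor$ new fair bits. By Lemma \ref{lem:clt}, this moves \eqref{eq:model} by $O(\sum_j\tilde w_j^{1/3})$. Each weight occurs in $O(1/\beta)$ blocks, so this error is
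\[
O\Big(\beta^{-1}\omega^{1/3}\sum_{s\ge0}(1+\beta)^{-s/3}\Big)=o(1).
\]
All the new bits have weight $\tau$, so those belonging to one $\alpha$ form a single class. Apply Step 0 to the centred totals $\sum_{j\in\alpha}\Lambda_j$ of these classes, with $s_i=\sigma_\alpha+o(1)$. No variance increases, because the bits were fair. We obtain an output of the form \eqref{eq:model} that satisfies \eqref{eq:bounds} and has just two variables $\Lambda_j$, possibly zero, for each $\alpha$.

\emph{Step 4: return to the original cube.} Put $\xi^*_\alpha:=\xi_\alpha$ if $\sigma_\alpha\ge\omega^{1/4}$, and $\xi^*_\alpha:=0$ otherwise. By \eqref{eq:bounds}, $\xi_\alpha^*-\xi_\alpha=o(1)$. For $k\in I_\alpha$, with $p_k$ the original probability, set
\[
p_k^*:=p_k+\xi_\alpha^*w_kp_kq_k/\sigma_\alpha^2 .
\]
Then $|p_k^*-p_k|=O(\omega^{1/2})p_kq_k$. So $p_k^*\in[0,1]$ and $\sum_{I_\alpha}w_k^2p_k^*q_k^*=\sigma_\alpha^2+o(1)$. By the definition of $b_\alpha$,
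\begin{equation}\label{eq:shift}
\sum_{k\in I_\alpha}a_k(p_k^*-p_k)=\xi_\alpha^*b_\alpha .
\end{equation}
Each term $w_k^2p_k^*q_k^*$ is at most $\omega^2$. By \eqref{eq:bounds}, we can therefore choose greedily disjoint sets $B_j\subseteq I_\alpha$, for the two $j\in\alpha$, such that $\Lambda_j^*:=\sum_{B_j}w_k(\eps_k-p_k^*)$ has variance $\Var\Lambda_j+o(1)$. Lemma \ref{lem:clt} gives $W(\Lambda_j^*,\Lambda_j)=o(1)$.

On $\mathcal B$ use the probabilities from Step 3, and on the $B_j$ use $p^*$. On the remaining coordinates, use a vertex of the polytope of probability vectors that give the same value of $\sum a_kp_k$ as $p^*$ does. At most $N$ of these remaining coordinates are active. By \eqref{eq:rho} and \eqref{eq:shift},
\[
\E\Big\|\rho(x_\eps)-\rho_0(\eps_{\mathcal B})-\sum_\alpha b_\alpha\Big(\xi_\alpha^*+\sum_{j\in\alpha}\Lambda_j^*\Big)\Big\|_\infty\le\frac{\sqrt N\delta}{2}+N\omega .
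\]
So $\big(h(\eps_{\mathcal B},(\Lambda_j^*)_j),\rho(x_\eps)\big)$ is within $\sqrt N\delta/2+o(1)$ of the output of Step 3. Regard each element of $\mathcal B$ as a block of its own, and extend $h$ once more. This is then the output of a $J$-block scenario with $J\le\omega^{-2}+O(1)$.

The errors in $W$ total $\sqrt N\delta+o(1)$, which is at most $\eta^2/2$ for suitable $\beta,\omega$ depending only on $N$ and $\eta$. The first score has lost at most $\eta^2/2$, and the second at most $\eta/2+2\gamma=\eta$.
\end{proof}

\subsection{Computation of Certified Bounds}

\begin{thm}[Approximation scheme]\label{thm:alg}
Fix $N\ge0$ and $\eta\in(0,1)$. Let each $\X_k$ be a compact interval or an explicitly given finite metric space, with $\Delta>0$. Let there be $N$ observations, and let all input numbers be rational. Then a number $Q$ with
\[
\Ph(m,\theta)\le Q\le\Ph(m-\eta\Delta,\theta+\eta\Delta)+\eta
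\]
can be computed deterministically in polynomial time.
\end{thm}

\begin{proof}
Rescale so that $1/2<\Delta\le1$, and fix a positive rational $\nu\le\eta/8$. Let $J=J(N,\nu)$. Let $f$ decrease linearly from $1$ at $\theta+\nu$ to $0$ at $\theta+2\nu$, and be constant on either side. We build a polynomially long list of $J$-block scenarios that approximates the relevant pairs $(\E[g],\E[f(g)])$ to within $\nu/2$. Below, $\zeta$ and $\omega$ are small constants depending only on $N$ and $\nu$.

\emph{The measure.} An \emph{option} for coordinate $k$ consists of $x_0^k$, $x_1^k$, $p_k$ and the block, if any, to which $k$ belongs. The options determine the vector $V=(\Lambda_1,\dots,\Lambda_J,\rho)$. This is a sum of independent vectors $V_k$ with $\|V_k-\E V_k\|_\infty\le D_k$. Both expectations are averages of functions of $V$ that are $(J/\nu)$-Lipschitz, whatever $h$ is. So it suffices to approximate the law of $V$ in $W$.

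Restrict the probabilities, and the points of the intervals, to grids of relative mesh $\zeta/K$. This costs $O(\zeta)$ and leaves polynomially many options for each $k$. Enumerate all options for the at most $\omega^{-2}$ coordinates with $D_k>\omega$. For the other coordinates, round the mean and covariance of each option to multiples of $\omega/K$. The partial sums of these rounded moments take polynomially many values. Dynamic programming over $k$ finds one choice of options for each attainable total. By Lemma \ref{lem:clt}, two choices with the same total give laws within $O(\omega^{1/3})$ of each other.

\emph{The function $h$.} If there is an observation $z$, then truncating $h$ to $[G(z)-K,G(z)+K]$ does not change the scenario. If there is none, we lower $h$ until the mean equals its required lower bound $m-\nu\Delta$. This does not decrease $\E[f(g)]$, and it gives $|h(0)-m|\le1+\sqrt J$. In either case, polynomially many values of $h(0)$ suffice. Since $\sum_j\Var\Lambda_j\le1/4$, truncating each argument of $h$ at $\pm1/\zeta$ costs at most $\zeta$ in mean. On the resulting box, $h-h(0)$ is uniformly within $\zeta$ of a member of a fixed finite set of rational piecewise linear $1$-Lipschitz functions.

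\emph{Evaluation.} For each scenario in the list, round the $V_k$ to a grid of mesh $\zeta/K$ and convolve. As the dimension $J+N$ is fixed, this computes both expectations to within $\nu/2$ in polynomial time. Retain the scenarios whose computed mean is at least $m-2\nu$. Let $Q$ be $2\nu$ plus the largest of $0$ and their computed values of $\E[f(g)]$.

Theorem \ref{thm:blocks} gives $Q\ge\Ph(m,\theta)$. Every retained scenario has true mean at least $m-3\nu$, so $Q\le\Ph(m-3\nu,\theta+2\nu)+3\nu$. Finally, $3\nu\le\eta\Delta$.
\end{proof}

\section{Hardness}\label{sec:hard}

We use two known results. The first is that it is NP-hard to decide whether given positive rationals $u_1,\dots,u_K$ admit signs $\sigma_k$ with $\sum_k\sigma_ku_k=0$ \cite{Karp}. The second is due to Charikar, Newman and Nikolov \cite{CNN}. For some $c_0>0$, given $O(K)$ subsets of $\{1,\dots,K\}$, it is NP-hard to distinguish between the following cases: some choice of signs sums to zero on every subset; every choice of signs has a sum of modulus at least $c_0\sqrt K$ on some subset.

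\begin{thm}[Limits of computation]\label{thm:hard}
Let $\X=[0,1]^K$, all $L_k=1$, $G=0$ on $\Obs$, and $m=\theta=-K/2$.
\begin{enumerate}
\item[(a)] With three observations, it is NP-hard to distinguish $\Ph(m,\theta)=1$ from $\Ph(m,\theta)=0$.
\item[(b)] There is $\eta_0>0$ such that, with $O(K)$ observations, it is NP-hard to distinguish $\Ph(m,\theta)=1$ from $\Ph(m-\eta_0\Delta,\theta+\eta_0\Delta)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z_*$ be the centre of the cube. Let $\Obs$ consist of $z_*$ and the points $z_*\pm u$, for $u$ in a set $\mathcal U\subseteq[0,\frac12]^K$. Then $Y^-(x)=-\min_{z\in\Obs}d_L(x,z)$. For a vertex $v=z_*+\sigma/2$, with $\sigma\in\{\pm1\}^K$,
\[
d_L(v,z_*)=K/2,\qquad d_L(v,z_*\pm u)=K/2\mp\sigma\cdot u .
\]
If some $\sigma$ is orthogonal to $\mathcal U$, then the scenario $(Y^-,\delta_v)$ shows that $\Ph(m,\theta)=1$.

Conversely, suppose that $g(x)\le\theta+e$ for some admissible $g$, some $x$ and some $e\ge0$. Then $d_L(x,z)\ge K/2-e$ for all $z\in\Obs$. Taking $z=z_*$ shows that $x$ is within $e$ of a vertex $v$. Hence $|\sigma\cdot u|\le2e$ for all $u\in\mathcal U$.

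For (a), take $e=0$ and let $\mathcal U$ consist of the vector $(u_k)$, rescaled. For (b), let $\mathcal U$ consist of the indicator vectors of the subsets, divided by $2$. Since $\Delta=\sqrt K$, any $\eta_0<c_0/4$ works.
\end{proof}

\section{Further Remarks}\label{sec:rem}

By Theorem \ref{thm:hard}, unless $\mathrm P=\mathrm{NP}$, Theorem \ref{thm:alg} fails if the shifts of $m$ and $\theta$ are omitted, and also if $N$ is allowed to grow linearly with $K$. These statements concern running time. They do not exclude an exact formulation that has few variables but is hard to solve.

Two limitations remain. First, we have no closed form for unequal $D_k$: there we have the exact reduction of Corollary \ref{cor:poly}(a) and the approximation scheme. Second, the number $J(N,\eta)$ and the degree of the polynomial in Theorem \ref{thm:alg} are very large, and we do not claim that the scheme is practical as it stands.

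\end{document}
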